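# Conduction in molecular junctions: the tunneling–activation crossover at arbitrary electron–phonon coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider an electron crossing a tight-binding bridge of $N$ sites, each coupled to its own thermal phonon bath. Segal and Nitzan treated this model with two master equations, for weak and for strong coupling, and left the intermediate regime open. Here the exponential order of the conductance is derived from the Hamiltonian, for all values of the electron–phonon coupling, intersite hopping and contact widths, and for every bath with a finite Huang–Rhys factor. At low temperature, with $N$ proportional to $1/T$, the conductance equals to exponential accuracy the larger of a zero-temperature tunneling factor and an Arrhenius factor. The activation energy is the distance from the Fermi level to the polaron band edge. This fixes the crossover length and excludes a third regime between the two. The upper bound holds at every length and temperature.

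## 1. Introduction

Short molecular wires conduct by tunneling, at a rate that falls exponentially with length. Longer wires show thermal activation and a weak length dependence. The change has been observed in DNA and in conjugated oligomers [2,3], and it is a basic signature of nuclear motion in molecular conduction [4].

The usual explanation compares a tunneling factor with a Boltzmann factor. It has been obtained from Redfield equations [5], kinetic schemes [6,7] and Büttiker probes [8]. The crossover has also been studied to second order in the electron–phonon coupling [9]. These treatments either assume a relaxation mechanism or expand in a small parameter. Methods that avoid this cover other situations. A single bridge level can be solved exactly [10]. Multichannel calculations on finite wires at zero temperature show tunneling by virtual polarons [11]. A recent instanton theory treats one bridge state semiclassically at finite temperature [12].

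Segal and Nitzan [1] studied the $N$-site bridge by applying the Redfield approximation before and after a small polaron transformation. Both schemes produce a crossover, but they disagree quantitatively on its activated side. The authors noted that neither describes a bath that relaxes only partly while the electron passes. They proposed an ansatz for an effective reorganization energy and left the theory of this regime open.

The present paper determines the crossover without a master equation. With $\beta=1/k_BT$, the result is

$$g=e^{o(\beta)}\max\left\{e^{-2\kappa(E_F)N},\;e^{-\beta(E_p-E_F)}\right\},\qquad \beta\to\infty,\quad N\propto\beta . \tag{1}$$

Here $E_p$ is the polaron band edge and $\kappa$ is the zero-temperature decay constant, both given by positive path sums. The two-branch form is the one anticipated in Refs. [5,6]. What is new, to our knowledge, is its proof from the Hamiltonian with the exact parameters at arbitrary coupling. The main difficulty is the lower bound on the activated branch, which concerns real-time motion through a long bridge containing thermal phonons.

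Section 2 defines the model and states the result. Sections 3 and 4 treat the tunneling and activated regimes. Section 5 discusses the consequences. The supporting estimates are proved in three appendices.

## 2. Model and notations

We use the model of Ref. [1], with $N\ge2$ identical sites and independent local baths. With $\hbar=1$, $V>0$ and $P_n=|n\rangle\langle n|$,

$$H=\epsilon\sum_{n}P_n-V\sum_{n=1}^{N-1}\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big)+H_B+\sum_nP_nF_n , \tag{2}$$

where $H_B=\sum_{n,\alpha}\omega_\alpha a^\dagger_{n\alpha}a_{n\alpha}$ and $F_n=\sum_\alpha v_\alpha(a_{n\alpha}+a^\dagger_{n\alpha})$. The bath enters through the measure $\mu(d\omega)=\sum_\alpha v_\alpha^2\delta(\omega-\omega_\alpha)d\omega$ on $\omega>0$, which is $J(\omega)d\omega/4\pi$ in the notation of Ref. [1]. It may be discrete or continuous. We assume only

$$\int\mu(d\omega)<\infty,\qquad S\equiv\int\frac{\mu(d\omega)}{\omega^2}<\infty . \tag{3}$$

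This includes Einstein phonons and the density $J\propto\omega^3e^{-\omega/\omega_c}$ used in Ref. [1]. The reorganization energy is $E_R=\int\mu(d\omega)/\omega$. Wide-band electrodes replace $H$ by $H_\Gamma=H-\frac i2(\Gamma_LP_1+\Gamma_RP_N)$, with $\Gamma_L,\Gamma_R>0$.

A thermal bath is equivalent to a bath in its vacuum $\Omega$ with frequencies of both signs [13]. Its measure is $\mu_\beta=\mu+\nu$, where $\nu$ is the even measure equal to $\mu(d\omega)/(e^{\beta\omega}-1)$ for $\omega>0$. Let $L_\Gamma$ and $L_B$ denote $H_\Gamma$ and $H_B$ with $\mu_\beta$ in place of $\mu$. Then $L_B$ measures the energy given to the bath. The bath state that accompanies a transmitted electron is

$$\psi(z)=\sqrt{\Gamma_L\Gamma_R}\,\langle N|(L_\Gamma-z)^{-1}|1\rangle\,\Omega ,\qquad \operatorname{Im}z>0, \tag{4}$$

with real energies understood as boundary values. The probability of transmission from energy $E$ into a set $I$ of final energies is

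$$\mathcal T(E,I)=\|\mathbf 1_I(E-L_B)\psi(E)\|^2 ,\qquad \mathcal T(E)=\mathcal T(E,\mathbb R). \tag{5}$$

As in the one-electron scattering approach of Refs. [1,14], the conductance is

$$g=g_0\,\beta\int dE\int\mathcal T(E,dE')\,f(E)\,[1-f(E')], \tag{6}$$

where $g_0=e^2/\pi\hbar$ and $f$ is the Fermi function. Appendix B derives two consequences of flux conservation, the second valid for any state $\Phi$, and detailed balance between the two directions of transmission:

$$\|\psi(z)\|\le1, \tag{7}$$

$$\Gamma_R\int dE\,\|\langle N|(L_\Gamma-E-i0)^{-1}\Phi\|^2\le2\pi\|\Phi\|^2, \tag{8}$$

$$e^{-\beta E}\,\mathcal T_{LR}(E,dE')\,dE=e^{-\beta E'}\,\mathcal T_{RL}(E',dE)\,dE' . \tag{9}$$

The parameters in Eq. (1) are defined at zero temperature. Let $\gamma$ be a nearest-neighbor path on the integers, of duration $s$ and with $|\gamma|$ jumps. Its Feynman weight [15] is

$$w_E(\gamma)=V^{|\gamma|}e^{-(\epsilon-E)s+Q(\gamma)},\qquad Q(\gamma)=\int_{0<u<u'<s}C(u'-u)\,\mathbf 1[\gamma_u=\gamma_{u'}]\,du\,du', \tag{10}$$

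with $C(u)=\int e^{-\omega u}\mu(d\omega)$. A sum over paths includes integration over the holding times. Since $\int_0^\infty C\,du=E_R$ and $\int_0^\infty uC\,du=S$, we have, for a path and for two paths joined end to end,

$$0\le Q(\gamma)\le E_Rs,\qquad 0\le Q(\gamma\gamma')-Q(\gamma)-Q(\gamma')\le S . \tag{11}$$

Let $Z_s$ be the total weight $w_0$ of paths of duration $s$ from a given site. A *crossing* is a path of any duration from $1$ to $N$ that stays in $[1,N]$. Let $b_N(E)$ be $V$ times the total weight $w_E$ of crossings. We define

$$E_p=-\lim_{s\to\infty}\frac{\ln Z_s}{s},\qquad \kappa(E)=-\lim_{N\to\infty}\frac{\ln b_N(E)}{N}\quad(E<E_p). \tag{12}$$

The first relation is Feynman's formula for the polaron ground state energy of the infinite chain.

**Theorem.** *Assume (3), and let $\beta\to\infty$ with $N/\beta\to x\in(0,\infty)$.*

*(a) For every $E_F<E_p$,*

$$-\frac1\beta\ln\frac g{g_0}\;\to\;\min\{2x\kappa(E_F),\;E_p-E_F\}. \tag{13}$$

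*(b) Suppose that the support of $\mu$ contains an interval $[0,\omega_m]$ with $\omega_m>0$. For every $E_0<E_p$ and $\delta>0$,*

$$-\frac1\beta\ln\int_{E_0-\delta}^{E_0}\mathcal T(E)\,dE\;\to\;\min\{2x\kappa(E_0),\;E_p-E_0\}. \tag{14}$$

*(c) Without any limit, for $E_F<E_p$, all $N\ge2$ and all $\beta$,*

$$g\le Kg_0(1+\beta)\max\{e^{-2\kappa(E_F)N},\;e^{-\beta(E_p-E_F)}\}. \tag{15}$$

Throughout, $K$ denotes constants independent of $N$ and $\beta$. In part (b) the incident energy is fixed, so activation must proceed by phonon absorption.

The proof needs some properties of the zero-temperature amplitude

$$G_N^\phi(z)=\langle N,\phi|(H_\Gamma-z)^{-1}|1,\Omega_0\rangle,$$

where $\Omega_0$ is the phonon vacuum and $\phi$ is a normalized phonon state. They are proved in Appendix A.

**Lemma 1.**

*(i) The limits (12) exist, $Z_s\le e^{-sE_p}$, and $b_N\le e^{-\kappa N}$.*

*(ii) The function $\kappa$ is positive, decreasing and concave. It tends to $0$ as $E\to E_p$, and $e^{-\kappa}=O(1/|E|)$ as $E\to-\infty$.*

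*(iii) For $\operatorname{Re}z<E_p$, $G_N^\phi$ is analytic and $|G_N^\phi(z)|\le e^{S/2}V^{-1}e^{-\kappa(\operatorname{Re}z)N}$.*

*(iv) For $E<E_p$ outside a countable set $\mathcal D$, $e^{\kappa N}G^\phi_N(E)$ has a nonzero limit when $\phi=\Omega_0$. Under the condition of part (b), for any $\omega_0,\delta>0$ the same holds for some $N$-independent state $\phi$ of phonons on the last site, with energy within $\delta$ of $\omega_0$.*

## 3. Thermal effects in the tunneling regime

Because $L_\Gamma$ is not bounded below, its resolvent is not an integral over all imaginary times. We therefore integrate only to $\beta/2$, the time that also appears in symmetrized flux correlation functions [16], and keep the remainder exactly.

Appendix B shows that for $0\le s\le\beta/2$ the equation $\partial_s\Phi=-L_\Gamma\Phi$, with $\Phi(0)=|1\rangle\Omega$, is solved by

$$\Phi(s)=\sum_\gamma V^{|\gamma|}e^{-\epsilon s+i\theta(\gamma)+Q_\beta(\gamma)}\,|\gamma_s\rangle\,e^{-a^\dagger(h_\gamma)}\Omega . \tag{16}$$

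The paths have duration $s$, start at $1$ and stay in the bridge. The action $Q_\beta$ is $Q$ computed with $\mu_\beta$. The phase is $\theta=(\Gamma_L\ell_1+\Gamma_R\ell_N)/2$, where $\ell_n$ is the time spent on site $n$. The phonon amplitude on site $n$ is

$$h_{\gamma,n}(\omega)=\int_0^se^{-\omega(s-u)}\mathbf 1[\gamma_u=n]\,du .$$

Two of the bath vectors in (16) have overlap $e^{\langle h_\gamma,h_{\gamma'}\rangle}$. If the paths end on the same site and $\bar\gamma'$ is the reverse of $\gamma'$, then

$$Q_\beta(\gamma)+Q_\beta(\gamma')+\langle h_\gamma,h_{\gamma'}\rangle=Q_\beta(\gamma\bar\gamma').$$

Squared norms are therefore sums over closed paths of duration at most $\beta$.

On such paths temperature changes the action only by a bounded amount. For duration $s\le\beta$, replacing the indicator in (10) by $1$ gives

$$0\le Q_\beta-Q\le\int\frac{\mu(d\omega)}{\omega^2}\,\frac{4\sinh^2(\omega s/2)}{e^{\beta\omega}-1}. \tag{17}$$

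The right side is at most $S$. For $s\le\beta/2$ it is at most $S_\beta=\int\mu(d\omega)\,\omega^{-2}e^{-\beta\omega/2}$, which vanishes as $\beta\to\infty$.

Integrating the equation for $e^{sz}\Phi(s)$ gives $\psi=\psi_{\rm tun}+\psi_{\rm act}$, where

$$\begin{aligned}\psi_{\rm tun}(z)&=\sqrt{\Gamma_L\Gamma_R}\int_0^{\beta/2}e^{sz}\langle N|\Phi(s)\,ds,\\ \psi_{\rm act}(z)&=\sqrt{\Gamma_L\Gamma_R}\;e^{\beta z/2}\langle N|(L_\Gamma-z)^{-1}\Phi(\beta/2).\end{aligned} \tag{18}$$

In $\|\psi_{\rm tun}\|^2$ we discard the phases, use (17), and separate the two crossings with (11). For $E<E_p$ this yields

$$\|\psi_{\rm tun}(E)\|\le\sqrt{\Gamma_L\Gamma_R}\;e^{S}V^{-1}e^{-\kappa(E)N}. \tag{19}$$

In the same way $\|\Phi(\beta/2)\|^2\le e^SZ_\beta\le e^{S-\beta E_p}$. Equation (8) then gives

$$\int e^{-\beta E}\|\psi_{\rm act}(E)\|^2dE\le2\pi\Gamma_L\,e^{S}e^{-\beta E_p}. \tag{20}$$

**Upper bounds.** We have $g\le g_0\beta\int f\,\mathcal T\,dE$ and $f\le\min\{1,e^{-\beta(E-E_F)}\}$. By (7), energies above $E_p$ contribute at most $g_0e^{-\beta(E_p-E_F)}$. Below $E_p$ we use $\mathcal T\le2\|\psi_{\rm tun}\|^2+2\|\psi_{\rm act}\|^2$. The second term is bounded by (20), and the first by (19) as follows.

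- For $E_F\le E\le E_p$, the exponent $\beta(E-E_F)+2N\kappa(E)$ is concave, so it is smallest at an endpoint.
- For $E<E_F$, Lemma 1(ii) gives $\int_{-\infty}^{E_F} e^{-2N\kappa}dE\le Ke^{-2N\kappa(E_F)}$.

This proves (15). Equations (19) and (20) also bound the integral in (14) by $K\max\{e^{-2\kappa(E_0)N},e^{-\beta(E_p-E_0)}\}$.

**Lower bound on the tunneling branch.** Let $E_*$ stand for $E_F$ or $E_0$, and suppose $2x\kappa(E_*)<E_p-E_*$. Take $\delta$ so small that $2x\kappa(E_*-\delta)<E_p-E_*$, and put $I=[E_*-\delta,E_*]$.

The vacuum component of $\psi_{\rm tun}$ is a sum over the same crossings as $G_N^{\Omega_0}$. It differs only in the action and in the restriction $s\le\beta/2$. Hence (17) and Lemma 1(i) give

$$\left|\frac{\langle\Omega|\psi_{\rm tun}(E)\rangle}{\sqrt{\Gamma_L\Gamma_R}}-G_N^{\Omega_0}(E)\right|\le(e^{S_\beta}-1)\frac{e^{-\kappa(E)N}}V+\frac{e^{-\beta(E_p-E)/2}}{E_p-E}. \tag{21}$$

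After multiplication by $e^{\kappa N}$, the right side tends to zero uniformly on $I$. By (20), $e^{\kappa N}\psi_{\rm act}$ tends to zero in $L^2(I)$. Lemma 1(iii) and (iv) then show that

$$\int_Ie^{2\kappa(E)N}|\langle\Omega|\psi(E)\rangle|^2dE$$

tends to a positive constant.

The vacuum component describes elastic transmission, and $f(1-f)\ge e^{-\beta\delta}/4$ on $I$ when $E_*=E_F$. Letting $\delta\to0$ after $\beta\to\infty$ proves (13) and (14) on this branch.

## 4. Thermal effects in the activated regime

It remains to show that the Arrhenius factor is attained. We prove that an electron near the band edge crosses the thermal bridge with a probability that is not exponentially small. For every $\delta>0$,

$$\frac1\beta\ln\int_{E_p-\delta}^{E_p}\mathcal T\big(E,[E-\omega_0-2\delta,\,E-\omega_0+2\delta]\big)\,dE\;\to\;0 . \tag{22}$$

Here $\omega_0=0$ is always allowed, and any $\omega_0>0$ is allowed under the condition of part (b).

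The path sum of Section 3 cannot give this result, because traversal near the band edge takes longer than $\beta/2$. Instead we represent $\mu_\beta=\mu+\nu$ by two independent sets of modes, so that $L_B=H_B+L_\nu$ and $\Omega=\Omega_0\otimes\Omega_\nu$. Since $\nu$ is even, the fields $\xi_n(t)$ of the second set commute at all times. They act as real Gaussian noise on the site energies of the zero-temperature problem, as in the Glauber–Sudarshan representation [17].

Choose $W\in(E_p-\delta/2,E_p)$ outside $\mathcal D$, with $36x\kappa(W)<\delta$. Take $\phi$ from Lemma 1(iv) at $E=W$, with $\phi=\Omega_0$ if $\omega_0=0$. Define a vector of the $\nu$ modes by

$$X(z)=\langle N,\phi|(L_\Gamma-z)^{-1}|1,\Omega_0\rangle\,\Omega_\nu . \tag{23}$$

Let $\Pi$ project onto $|L_\nu|\le\delta$, and put $Y=\sqrt{\Gamma_L\Gamma_R}\,\Pi X$. Then $Y$ is analytic in the upper half-plane, $\|Y\|\le1$ by (7), and $\|Y(E)\|^2$ is at most the integrand of (22).

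The noise is weak, but the signal is exponentially small, so an additive perturbation bound is not enough. Appendix C proves the following estimate.

**Lemma 2.** *Let $N/\beta\to x$, $\lambda>0$ and $12\lambda x<\delta$. If $\operatorname{Im}z_N\ge\eta>0$ and $|G_N^\phi(z_N)|\ge e^{-\lambda N-o(N)}$, then*

$$\|\Pi X(z_N)\|\ge e^{-3\lambda N-o(N)} . \tag{24}$$

To find suitable points $z_N$, consider the circle of radius $r=(E_p-W)/2$ about $W$. The mean of $\ln|G_N^\phi|$ over this circle is at least its central value, which is $-\kappa(W)N+O(1)$. By Lemma 1(iii), $\ln|G_N^\phi|\le K$ on the circle. One third of the circle has $\operatorname{Im}z\ge r/2$. This arc must therefore contain a point $z_N$ with $|G_N^\phi(z_N)|\ge e^{-3\kappa(W)N-O(1)}$. Lemma 2 applies with $\lambda=3\kappa(W)$.

To return to real energies we use the Poisson–Jensen inequality [18]. A bounded analytic function $y$ on the upper half-plane satisfies

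$$\ln|y(z_N)|\le\int\rho(E)\ln|y(E)|\,dE,\qquad \rho(E)=\frac{\operatorname{Im}z_N}{\pi|E-z_N|^2}.$$

We apply it to the component of $Y$ along $Y(z_N)$. The diameter $I=[W-r,W+r]$ subtends a right angle at $z_N$, so $\int_I\rho\,dE=1/2$. Also $\rho\le2/\pi r$, and $\ln\|Y\|\le0$ outside $I$. Concavity of the logarithm then gives

$$\int_{W-r}^{W+r}\|Y(E)\|^2dE\ge\frac{\pi r}4\|Y(z_N)\|^4\ge e^{-36\kappa(W)N-o(N)} . \tag{25}$$

By Lemma 1(ii), $\kappa(W)$ can be made arbitrarily small. Together with (7), this proves (22).

For the conductance, take $\omega_0=0$ and $3\delta<E_p-E_F$. The transitions counted in (22) have $f(E)[1-f(E')]\ge e^{-\beta(E_p-E_F)}/4$. Therefore $g\ge g_0e^{-\beta(E_p-E_F)-o(\beta)}$, which completes part (a).

For part (b), apply (22) to transmission from right to left, with $\omega_0=E_p-E_0+2\delta$. The final energies then lie in $[E_0-5\delta,E_0]$. Detailed balance (9) gives

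$$\int_{E_0-5\delta}^{E_0}\mathcal T_{LR}(E)\,dE\ge e^{-\beta(E_p-E_0+5\delta)-o(\beta)} .$$

Since $\delta$ is arbitrarily small, the theorem is proved.

## 5. Discussion and conclusions

In the limit considered, the crossover occurs at

$$N_c=\frac{E_p-E_F}{2\kappa(E_F)\,k_BT}. \tag{26}$$

There is no range of lengths in which activation to an energy inside the gap, followed by tunneling, gives a smaller exponent than both branches. The concavity of $\kappa$ rules this out at every coupling. The kink at $N_c$ is analogous to a first-order transition between quantum and thermal escape [19].

The first inequality in (11), together with the bare and small polaron trial states, gives

$$\epsilon-E_R-2V\le E_p\le\min\{\epsilon-2V,\;\epsilon-E_R-2Ve^{-S}\}. \tag{27}$$

The two upper bounds are the low-temperature band edges on which the two schemes of Ref. [1] are built. Using either to set the activation energy can only overestimate it.

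The effective reorganization energy sought in Ref. [1] takes a closed form for a narrow band. Let $\Delta=\epsilon-E_F>E_R$, and define $E_R^{\rm eff}$ through the familiar Green's function of one isolated site:

$$\frac1{\Delta-E_R^{\rm eff}}=\int_0^\infty ds\,\exp\left[-\Delta s+\int\frac{\mu(d\omega)}{\omega^2}\left(\omega s-1+e^{-\omega s}\right)\right]. \tag{28}$$

Appendix A shows that $\kappa(E_F)=\ln[(\Delta-E_R^{\rm eff})/V]+O(V^2)$ as $V\to0$. Consequently

$$N_c=\frac{\Delta-E_R+O(V)}{2k_BT\left\{\ln\left[(\Delta-E_R^{\rm eff})/V\right]+O(V^2)\right\}} . \tag{29}$$

Equation (28) replaces the ansatz in Eqs. (89)–(90) of Ref. [1]. It gives $0\le E_R^{\rm eff}\le E_R$, with $E_R^{\rm eff}\simeq\Delta^{-1}\int\mu(d\omega)$ for large gaps. Thus the two branches involve different reorganization energies. Tunneling involves the partial value $E_R^{\rm eff}$, while activation involves the full $E_R$.

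The result has three limitations.

- Like Ref. [1], it concerns one-electron scattering, with Fermi factors supplied by Eq. (6).
- It determines exponents. It does not give the algebraic prefactor $(\alpha_1+\alpha_2N)^{-1}$ of Ref. [5], and so does not distinguish ballistic from diffusive motion on the activated branch.
- The matching lower bounds require $S<\infty$ and the low-temperature limit at a fixed bath. They do not cover Ohmic baths or classical Marcus hopping.

## Appendix A

Here we prove Lemma 1. The methods come from the theory of self-interacting walks: cutting a path at its maximum [20], and decomposing it into irreducible pieces with an exponential tail [21].

**Parts (i) and (iii).** Equation (11) gives $Z_sZ_{s'}\le Z_{s+s'}\le e^SZ_sZ_{s'}$. Hence $E_p$ exists and $e^{-S-sE_p}\le Z_s\le e^{-sE_p}$. The total weight $\chi(E)=\int_0^\infty e^{sE}Z_s\,ds$ of paths from a site therefore satisfies

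$$e^{-S}\le(E_p-E)\chi\le1 . \tag{30}$$

Joining two crossings by a jump gives $b_{N+M}\ge b_Nb_M$. Also $b_N\le V\chi$. So $\kappa$ exists, $\kappa\ge0$, and $b_N\le e^{-\kappa N}$.

At zero temperature (16) holds for all $s$. Its Laplace transform is a sum over crossings,

$$G_N^\phi(z)=\sum_\gamma w_z(\gamma)\,e^{i\theta(\gamma)}\,\langle\phi|e^{-a^\dagger(h_\gamma)}\Omega_0\rangle . \tag{31}$$

Since $\sum_nh_{\gamma,n}(\omega)\le1/\omega$, we have $\|h_\gamma\|^2\le S$. Part (iii) follows.

**Part (ii).** As the logarithm of a Laplace transform, $\ln b_N$ is increasing and convex in $E$. Thus $\kappa$ is nonincreasing and concave. For sufficiently negative $E$, (11) gives

$$\kappa(E)\ge\operatorname{arccosh}\frac{\epsilon-E_R-E}{2V}, \tag{32}$$

which is the decay constant of a rigid chain with site energy $\epsilon-E_R$. If $\kappa$ vanished at an interior point, it would vanish to the right of that point. Concavity would then make it vanish everywhere, contradicting (32). So $\kappa>0$.

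Let $R\le\chi$ be the total weight of loops at a site. Let $d_n$ be the weight of paths from $0$ that end with their first jump to $n$, and put $d_0=b_0=1$. Then $d_{n+m}\ge d_nd_m$. Cutting at the last visit to $0$ gives $d_n\le e^SVRb_{n-1}$. Together these imply $d_n\le e^{-\kappa n}$.

Now cut an arbitrary path from $0$ when it first reaches its maximum. The first part is a first-passage path. So is the second, once it is reversed and one jump is added. Hence

$$\chi\le\frac{e^S}V\sum_{n\ge0}d_n\sum_{n\ge1}d_n\le\frac{e^S}{2V(\cosh\kappa-1)} .$$

With (30), this gives $2V(\cosh\kappa-1)\le e^{2S}(E_p-E)$. Therefore $\kappa\to0$ at $E_p$.

**Part (iv).** Call a crossing *irreducible* if it traverses each of its bonds more than once. Let $c_k$ be $V$ times the weight of irreducible crossings of $k$ sites. The baths are local, so weights factorize exactly at a bond traversed once. Thus $u_N=b_Ne^{\kappa N}$ and $p_k=c_ke^{\kappa k}$ obey

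$$u_N=\sum_{k=1}^Np_ku_{N-k}.$$

Cutting a crossing at its first and last visits to site $N+1$ gives $b_{N+M+1}\le e^{2S}VR\,b_Nb_M$. The sequence $e^{2S}VR\,b_{N-1}$ is therefore submultiplicative, and so is at least $e^{-\kappa N}$. It follows that $1/K\le u_N\le1$, and hence that $\sum_kp_k=1$. Since $p_1>0$, the renewal theorem [22] gives $u_N\to1/m$, where $m=\sum_kkp_k<\infty$.

Next we show that $p_k$ decays exponentially. A loop that reaches a distance $i$ on a given side consists of two first passages and another loop. So the loops reaching at least $i$ sites to the left and $j$ sites to the right have total weight at most $e^{2S}Re^{-2\kappa\max(i,j)}\le e^{2S}Re^{-\kappa(i+j)}$.

Cut an irreducible crossing of $n=N+M+1$ sites, with $N,M\ge1$, at its first and last visits to $N+1$. This leaves a crossing of $N$ sites, a loop, and a crossing of $M$ sites. If the first irreducible piece of the first crossing has length $k$, the loop must reach site $k$. Otherwise bond $(k,k+1)$ would be traversed only once. The same holds at the other end. Using $u_N\le1$, we obtain

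$$p_{N+M+1}\le K\tilde p_N\tilde p_M,\qquad \tilde p_N=\sum_{k\le N}p_ke^{-\kappa(N-k)} .$$

Sum this over the $n-2$ choices of $N$, multiply by $\zeta^n$, and sum over $n\le n_0$. The polynomial $q(\zeta)=\sum_{n\le n_0}p_n\zeta^n$ then satisfies

$$\zeta q'\le2q+Kq^2\qquad(1\le\zeta\le e^{\kappa/2}),\qquad q(1)\le1 .$$

Hence $q\le2$ on an interval $[1,1+c]$. The constant $c>0$ is independent of $n_0$ and locally uniform in $E$. This is the required exponential decay.

Since $|c_k(z)|\le c_k(\operatorname{Re}z)$, the series $\sum_kc_k(z)e^{\vartheta k}$ is analytic near $(z,\vartheta)=(E,\kappa(E))$. At that point it equals $1$ and its $\vartheta$-derivative is $m>0$. By the implicit function theorem, $\kappa$ is real analytic.

Let $\langle\cdot\rangle$ be the average over irreducible crossings of all lengths $k$, with probability weight $Ve^{\kappa k}w_E$. Let $\ell$ be the time spent on the last site. By reflection and time reversal, it has the same law as the time on the first site. The function $B(\Gamma,E)=\langle e^{i\Gamma\ell/2}\rangle$ is real analytic in $E$.

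The contact phases in (31) involve only the first and last irreducible pieces. Dominated convergence therefore gives

$$Ve^{\kappa N}G_N^{\Omega_0}(E)\to B(\Gamma_L,E)\,B(\Gamma_R,E)/m . \tag{33}$$

As $E\to-\infty$, Eq. (32) and $c_1\ge V/(\epsilon-E)$ give $p_1\to1$. Also $\ell\to0$ in probability, so $B\to1$. The zeros of $B$ in $E$ are thus isolated. We take $\mathcal D$ to be the set of zeros for the two contacts.

Finally, let $E\notin\mathcal D$ and choose an integer $j$ with $\omega_0/j<\omega_m$. Let $h(\omega)$ be the phonon amplitude on the last site. It too depends only on the last piece. The function $\langle e^{i\Gamma_R\ell/2}h(\omega)^j\rangle$ is analytic for $\omega>0$. It is not identically zero, because $0\le\omega h\le1$ and $\omega h\to1$ as $\omega\to\infty$. So it is nonzero at some $\omega_1$ arbitrarily close to $\omega_0/j$.

Take $\phi\propto a_N^\dagger(\mathbf 1_A)^j\Omega_0$, where $A$ is a small interval about $\omega_1$. It has $\mu(A)>0$ by the support condition. In (33), $B(\Gamma_R,E)$ is replaced by a nonzero multiple of $\langle e^{i\Gamma_R\ell/2}\bar h^j\rangle$, where $\bar h$ is the $\mu$-average of $h$ over $A$. This is nonzero when $A$ is small enough, which proves (iv).

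**Narrow band.** At $E=E_F$, Eq. (28) states that $c_1=V/(\Delta-E_R^{\rm eff})$. An irreducible crossing of $k$ sites has at least $3k-3$ jumps, so (11) gives $c_k\le(KV)^{3k-2}$ for small $V$. Also $e^\kappa\le1/c_1\le\Delta/V$. Therefore $\sum_{k\ge2}p_k=O(V^2)$ and $c_1e^\kappa=1-O(V^2)$, as used in Eq. (29).

## Appendix B

**Flux conservation.** Let $y=(L_\Gamma-z)^{-1}|1\rangle\Omega$, with site components $y_n$. The imaginary part of $\langle y,(L_\Gamma-z)y\rangle$ gives

$$\Gamma_L\|y_1\|^2+\Gamma_R\|y_N\|^2\le2\|y_1\| .$$

Maximizing over $\|y_1\|$ yields (7). For $y(t)=e^{-itL_\Gamma}\Phi$ we have $\partial_t\|y\|^2=-\Gamma_L\|y_1\|^2-\Gamma_R\|y_N\|^2$. Integration and Plancherel's theorem yield (8).

**Path expansion.** Take the one-phonon space of each site to be $L^2(\mu_\beta)$, so that $F_n=a_n(1)+a_n^\dagger(1)$. While the electron is on site $n$, a vector $c\,e^{-a^\dagger(h)}\Omega$ keeps its form under $\partial_s=-(L_B+F_n)$, with

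$$\partial_sh_{n'}=-\omega h_{n'}+\delta_{nn'},\qquad \partial_s\ln c=\langle1,h_n\rangle .$$

Along a path, the solution is $h=h_\gamma$ and $c=e^{Q_\beta(\gamma)}$. Expanding in the hopping gives (16). For $s\le\beta/2$, both $h_\gamma$ and $\omega h_\gamma$ have norms bounded uniformly in $\gamma$, because $\int e^{\beta|\omega|}\nu(d\omega)<\infty$. The series therefore converges like $\sum_j(2Vs)^j/j!$ and may be differentiated term by term.

**Detailed balance.** The same expansion holds in real time. The component of $\psi(E)$ with quanta $(n_1,\omega_1),\dots,(n_k,\omega_k)$ is an integral over $t$, and a sum over crossings of duration $t$, of

$$e^{iEt}\prod_{j=1}^k\int_0^te^{-i\omega_j(t-u)}\mathbf 1[\gamma_u=n_j]\,du ,$$

multiplied by a weight that is invariant under path reversal. Substitute $u\to t-u$. This gives the right-to-left amplitude at energy $E'=E-\sum_j\omega_j$, with frequencies $-\omega_j$. Squaring and using $\mu_\beta(-d\omega)=e^{-\beta\omega}\mu_\beta(d\omega)$ gives (9).

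## Appendix C

Here we prove Lemma 2. Let $U_\xi$ be the propagator of $H_\Gamma+\sum_nP_n\xi_n(t)$. It is a contraction for every real $\xi$. In the Gaussian representation of the $\nu$ modes, norms are root mean squares and

$$X(z_N)=i\int_0^\infty e^{iz_Nt}\langle N,\phi|U_\xi(0,-t)|1,\Omega_0\rangle\,dt .$$

For $\xi=0$ this expression is $G_N^\phi(z_N)$. Let $X_\tau[\xi]$ be the integral stopped at $\tau=4\lambda N/\eta$. The error is at most $e^{-4\lambda N}/\eta$ for every $\xi$. In particular, $|X_\tau[0]|\ge e^{-\lambda N-o(N)}$.

The variance of $\xi_n(t)$ is at most

$$\sigma^2\equiv\int e^{\beta|\omega|/2}\nu(d\omega)=\int\frac{\mu(d\omega)}{\sinh(\beta\omega/2)}\le\frac{5S}{\beta^2}. \tag{34}$$

Thus $\sigma\tau$ stays bounded.

**Reduction to finitely many variables.** Remove the frequencies $|\omega|>\omega_*$ from $\xi_n$. Replace what remains by the first $M$ terms of its Taylor series in $t$, and call the result $\tilde\xi_n$. For $|t|\le\tau$,

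$$\mathbb E|\xi_n-\tilde\xi_n|^2\le\sigma^2\left[e^{-\beta\omega_*/2}+\frac{(\omega_*\tau)^{2M}}{M!^2}\right].$$

Take $\omega_*$ to be a large constant and $M$ a large multiple of $N$. The right side is then below $\sigma^2e^{-9\lambda N}$, and $\mathbb E\tilde\xi_n^2\le4\sigma^2$. By Duhamel's formula, for large $N$,

$$\|X_\tau[\xi]-X_\tau[\tilde\xi]\|\le\tau^2\sqrt N\,\sigma e^{-9\lambda N/2}\le e^{-4\lambda N}.$$

The field $\tilde\xi$ is a linear function of $D\le NM=O(N^2)$ independent standard normal variables.

**Polynomial approximation.** Put $k=\lceil8\lambda N/\ln N\rceil$. The Dyson expansion in $\tilde\xi$ gives $X_\tau[\tilde\xi]=\mathcal P+\mathcal R$. Here $\mathcal P$ is a polynomial of degree less than $k$ in the normal variables, $\mathcal P(0)=X_\tau[0]$, and

$$|\mathcal R|\le\frac\tau{k!}\left(\int_{-\tau}^0\max_n|\tilde\xi_n(t)|\,dt\right)^k .$$

Hölder's inequality and the Gaussian moment bound $(2k-1)!!\le2^kk!$ give

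$$\mathbb E|\mathcal R|^2\le N\tau^2\frac{(8\sigma^2\tau^2)^k}{k!}\le e^{-8\lambda N+o(N)} . \tag{35}$$

**Lower bound on the polynomial.** We use the standard Christoffel function estimate. Expand $\mathcal P$ in orthonormal products of Hermite polynomials. Such a product vanishes at the origin unless all its degrees are even, and otherwise has modulus at most $1$ there. With $j=\lfloor k/2\rfloor$, the Cauchy–Schwarz inequality gives

$$|\mathcal P(0)|^2\le\binom{D+j}{j}\,\mathbb E|\mathcal P|^2\le e^{4\lambda N+o(N)}\,\mathbb E|\mathcal P|^2 . \tag{36}$$

The last step uses $\binom{D+j}j\le[e(D+j)/j]^j$ and $D/j=O(N\ln N)$. Hence $\|\mathcal P\|\ge e^{-3\lambda N-o(N)}$. All the errors above are at most $e^{-4\lambda N+o(N)}$, so

$$\|X_\tau[\xi]\|\ge e^{-3\lambda N-o(N)}.$$

**Energy resolution.** Expand $X_\tau[\xi]$ in the original field $\xi$, and move $e^{\pm\beta L_\nu/4}$ through each term until it acts on the vacuum. This multiplies the form factor of each creation or annihilation operator by $e^{\pm\beta\omega/4}$ or its inverse. By (34), each modified form factor has norm at most $\sigma$.

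On states with at most $l$ quanta, each modified operator $\sum_nP_n\xi_n$ is therefore bounded by $2\sigma\sqrt{l+1}$. Summing the time-ordered terms gives

$$\|e^{\pm\beta L_\nu/4}X_\tau[\xi]\|\le\tau\sum_{l\ge0}\frac{(2\sigma\tau)^l}{\sqrt{l!}}\le K\tau .$$

Thus $\|(1-\Pi)X_\tau[\xi]\|\le K\tau e^{-\beta\delta/4}$. Because $\delta>12\lambda x$, this is exponentially smaller than $e^{-3\lambda N}$. Equation (24) follows.
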